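\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\sn}{\mathfrak{S}_n}
\newcommand{\mfs}[1]{\mathfrak{S}_{#1}}
\newcommand{\imm}[1]{\mathrm{Imm}_{#1}}
\newcommand{\perm}{\mathrm{per}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\On}{\mathcal{O}_n}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\permmon}[2]{#1_{1,#2_1}\cdots #1_{n,#2_n}}

\begin{document}

\title{Hook immanantal inequalities via order-preserving maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each irreducible character $\chi^\lambda$ of the symmetric group $\sn$
assigns to an $n \times n$ matrix $A = (a_{i,j})$ the normalized immanant
\[
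  \frac{1}{\chi^\lambda(e)} \sum_{w \in \sn} \chi^\lambda(w)\, \permmon aw .
\]
Heyfron [{\em Linear Multilinear Algebra} {\bf 24} (1988) pp.\ 65--78] showed
that for $A$ Hermitian positive semidefinite, these numbers weakly decrease
from $\perm(A)$ to $\det(A)$ as $\lambda$ runs through the hooks
$(n), (n-1,1), \dotsc, (1,\dotsc,1)$. Skandera [arXiv:2510.00327] reached the
same conclusion for $A$ totally nonnegative. We give a short proof of
Skandera's theorem. For such a matrix, $\sum_w \permmon aw\, w$ acts on the
exterior algebra of $\mathbb R^n$ as a nonnegative combination of
order-preserving maps of $\{1,\dotsc,n\}$, and the inequalities follow by
counting the fixed points of these maps.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A real matrix is {\em totally nonnegative} if none of its square submatrices
has negative determinant. Write $[n] = \{1,\dotsc,n\}$, and let $e$ be the
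identity of the symmetric group $\sn$. The {\em immanant} of an $n \times n$
matrix $A = (a_{i,j})$ with respect to a class function $\theta$ on $\sn$ is
\[
  \imm\theta(A) = \sum_{w \in \sn} \theta(w)\, \permmon aw .
\]
The irreducible characters $\chi^\lambda$ of $\sn$ are indexed by the
partitions $\lambda$ of $n$. We will be concerned with the {\em hook}
characters, which we abbreviate as
\[
  \chi_k = \chi^{(n-k,1^k)}, \qquad k = 0,\dotsc,n-1.
\]
Thus $\chi_0$ is the trivial character, whose immanant is the permanent, and
$\chi_{n-1}$ is the sign character, whose immanant is the determinant.

Comparisons among the ratios $\imm{\chi^\lambda}(A)/\chi^\lambda(e)$ were first
made for Hermitian positive semidefinite matrices. Schur~\cite{Schur} proved
that the determinant is the least of these ratios, and Lieb~\cite{Lieb}
conjectured that the permanent is the greatest. Heyfron~\cite{Heyfron},
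confirming a conjecture of Merris~\cite{Merris}, arranged the hook ratios in a
chain. For totally nonnegative matrices, the analog of Schur's inequality is
due to Stembridge~\cite{StemImm}, and the analog of Heyfron's chain is due to
Skandera~\cite[Thm.\,5.1]{SkanHook}.

\begin{thm}\label{t:skandera}
Every totally nonnegative $n \times n$ matrix $A$ satisfies
\[
  \perm(A) = \frac{\imm{\chi_0}(A)}{\chi_0(e)}
  \geq \frac{\imm{\chi_1}(A)}{\chi_1(e)}
  \geq \cdots
  \geq \frac{\imm{\chi_{n-1}}(A)}{\chi_{n-1}(e)} = \det(A).
\]
\end{thm}

Skandera gave two proofs. Both realize $A$ by a planar network and use an
expansion of immanants~\cite{SkanCCS} in terms of the chromatic symmetric
functions attached to families of paths in the network. The first then combines
Kaliszewski's rule for hook coefficients~\cite{Kali} with an injection of
marked poset tableaux. The second applies Stanley's theorem on acyclic
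orientations~\cite{StanSymm} to certain sums of monomial immanants.

McNulty~\cite[Cor.\,5.1]{McNultyKL} strengthened Theorem~\ref{t:skandera} by
showing that each successive difference is a nonnegative combination of
Kazhdan--Lusztig immanants, and later proved a graded
version~\cite[Cor.\,6.4]{McNultyHaiman}. These results rest on hyperbolic
localization. McNulty expresses the differences in terms of permanents and hook
monomial immanants, so the chain also follows from the nonnegativity of the
latter, which Dong, Wu and Gao~\cite{DWG} proved using Schur complements and
formal resolvents. It would likewise follow from Stembridge's
conjecture~\cite[Conj.\,2.1]{StemConj} that all monomial immanants are
nonnegative on totally nonnegative matrices. Pylyavskyy~\cite{Pyl} reports that
Tang has claimed a proof of that conjecture, in a preprint which we have not
seen.

We will prove Theorem~\ref{t:skandera} without networks, tableaux, chromatic
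symmetric functions or monomial immanants. The proof quotes only Pieri's rule
and the Whitney--Loewner description of totally nonnegative matrices, which
also underlies their realization by networks. The idea is to replace
permutations by order-preserving maps $[n] \to [n]$. Both act on the exterior
algebra of $\mathbb R^n$, but order-preserving maps act without signs, so that
their traces are binomial coefficients.

Three steps have precedents. Hivert and Thi\'ery~\cite{HT} studied the action
of order-preserving maps on exterior powers, and the case $|I| = 2$ of
Lemma~\ref{l:average} is their relation $1 + s_i = \pi_i + \overline\pi_i$. The
induction in Proposition~\ref{p:cone} is a direct form of Stembridge's
reduction~\cite{StemImm} of totally nonnegative matrices to products of sums
over interval subgroups, which has its origin in work of Goulden and
Jackson~\cite{GJ}. The closing comparison of binomial coefficients is the one
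that ends Skandera's second proof. What we add is the expansion in
Proposition~\ref{p:cone} and its use in evaluating hook immanants.

Section~\ref{s:ext} introduces a cone of operators generated by
order-preserving maps. Section~\ref{s:tnn} shows that each totally nonnegative
matrix determines an element of this cone, and Section~\ref{s:main} deduces the
theorem by taking traces.

\section{Exterior powers and order-preserving maps}\label{s:ext}

Let $v_1,\dotsc,v_n$ be the standard basis of $\mathbb R^n$, and let
$\Lambda = \Lambda^0 \oplus \cdots \oplus \Lambda^n$ be the exterior algebra of
$\mathbb R^n$. The products $v_S = v_{i_1} \wedge \cdots \wedge v_{i_k}$, for
$S = \{i_1 < \cdots < i_k\} \subseteq [n]$, form a basis of $\Lambda^k$. Every
map $f\colon [n] \to [n]$, bijective or not, defines a degree-preserving linear
operator $\widehat f$ on $\Lambda$ by
\[
  \widehat f\,(v_{i_1} \wedge \cdots \wedge v_{i_k})
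  = v_{f(i_1)} \wedge \cdots \wedge v_{f(i_k)},
\]
and we have $\widehat{f \circ g} = \widehat f\, \widehat g$. For a
degree-preserving operator $X$, let $\tr_k(X)$ be its trace on $\Lambda^k$, and
define the linear functionals
\[
  \tau_k = \tr_k - \tr_{k-1} + \cdots + (-1)^k\, \tr_0,
  \qquad k = 0,\dotsc,n-1.
\]

Call $f$ {\em order-preserving} if $f(1) \leq \cdots \leq f(n)$, and let $\On$
be the set of such maps. The number $\fix(f)$ of fixed points of $f \in \On$ is
at least $1$. Indeed, if $i$ is the greatest index with $f(i) \geq i$, then
$f(f(i)) \geq f(i)$, which forces $f(i) = i$.

\begin{obs}\label{o:traces}
For $w \in \sn$, $f \in \On$ and $0 \leq k \leq n-1$ we have
\[
  \tau_k(\widehat w) = \chi_k(w), \qquad
  \tau_k(\widehat f\,) = \binom{\fix(f)-1}{k}.
\]
In particular, $\chi_k(e) = \binom{n-1}{k}$.
\end{obs}
\begin{proof}
The $\sn$-module $\Lambda^0$ is trivial. For $1 \leq j \leq n-1$, the module
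$\Lambda^j$ is induced from the representation
$\mathrm{sign} \otimes \mathrm{trivial}$ of $\mfs j \times \mfs{n-j}$ on the
line $\mathbb R v_{[j]}$. By Pieri's rule~\cite[\S 7.15, \S 7.18]{StanEC2},
this induced module has character $\chi_j + \chi_{j-1}$. The alternating sum
$\tau_k(\widehat w)$ therefore telescopes to $\chi_k(w)$.

For $f \in \On$, the basis vector $v_S$ appears in $\widehat f v_S$ only if
$f(S) = S$. Since $f$ preserves order, this means that $f$ fixes each element
of $S$, and then $\widehat f v_S = v_S$. Hence
$\tr_j(\widehat f\,) = \binom{\fix(f)}{j}
= \binom{\fix(f)-1}{j} + \binom{\fix(f)-1}{j-1}$,
and again the sum telescopes. The last assertion is the case $w = f = e$.
\end{proof}

Now define the cone
\[
  \cone = \Big\{ \sum_{f \in \On} c_f \widehat f \;\Big|\; c_f \geq 0 \Big\}.
\]
It is closed under multiplication, because $\On$ is closed under composition.
It is also topologically closed, because it is finitely generated.

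For a nonempty interval $I \subseteq [n]$, let $\mfs I$ be the group of
permutations fixing all elements outside of $I$, and let
\[
  Z_I = \frac{1}{|I|!} \sum_{u \in \mfs I} \widehat u .
\]
Clearly $\widehat u Z_I = Z_I \widehat u = Z_I$ for $u \in \mfs I$. The
following lemma is the step which trades permutations for order-preserving
maps.

\begin{lem}\label{l:average}
For each nonempty interval $I \subseteq [n]$ we have $Z_I \in \cone$.
\end{lem}
\begin{proof}
For $j \in I$, let $g_j$ send all of $I$ to $j$ and fix the other elements of
$[n]$. Since $I$ is an interval, $g_j$ is order-preserving. We claim that
\begin{equation}\label{eq:average}
  Z_I = \frac{1}{|I|} \sum_{j \in I} \widehat g_j .
\end{equation}
Apply both sides to $v_S$. If $S \cap I = \emptyset$, both fix $v_S$. If
$S \cap I = \{i\}$, both replace the factor $v_i$ by
$\frac{1}{|I|}\sum_{j \in I} v_j$. If $S \cap I$ contains two elements, both
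give $0$: each $g_j$ identifies the two elements, while their transposition $u$
yields $Z_I v_S = Z_I \widehat u\, v_S = -Z_I v_S$.
\end{proof}

For example, take $n = 3$ and write $f$ as the word $f(1)f(2)f(3)$. For
$I = \{1,2\}$ and $I = \{2,3\}$, the identity \eqref{eq:average} says that
\begin{equation}\label{eq:example}
  \widehat{123} + \widehat{213} = \widehat{113} + \widehat{223},
  \qquad
  \widehat{123} + \widehat{132} = \widehat{122} + \widehat{133}.
\end{equation}

\section{Connection to total nonnegativity}\label{s:tnn}

We need one classical fact about totally nonnegative matrices, due to
Whitney~\cite{Whitney} and Loewner~\cite{Loewner}. (See also \cite{FZ},
\cite{Pinkus}.) By an {\em adjacent row operation} we mean the addition of $t$
times row $q$ of a matrix to row $p$, where $t \geq 0$ and $|p-q| = 1$.

\begin{thm}\label{t:wl}
Every totally nonnegative $n \times n$ matrix is a limit of invertible ones.
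Every invertible one can be obtained from a positive diagonal matrix by
finitely many adjacent row operations.
\end{thm}

\noindent
The second statement is usually phrased as a factorization into positive
diagonal matrices and the elementary matrices of adjacent row operations. The
diagonal factors can be collected on the right, since moving one past an
elementary matrix only rescales $t$.

To any real $n \times n$ matrix $A$ we associate the operator
\[
  T(A) = \sum_{w \in \sn} \permmon aw\, \widehat w .
\]
This is linear in each row of $A$. For a sequence $r = (r_1,\dotsc,r_n)$ in
$[n]$, with repetitions allowed, let $A[r]$ be the matrix whose $i$th row is
row $r_i$ of $A$. When the sequence is a permutation $u$, the substitution
$w = y \circ u$ gives
\begin{equation}\label{eq:permute}
  T(A[u]) = \sum_{w \in \sn} \Big( \prod_{i=1}^n a_{u(i),w(i)} \Big) \widehat w
  = \sum_{y \in \sn} \Big( \prod_{i=1}^n a_{i,y(i)} \Big) \widehat y\, \widehat u
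  = T(A)\, \widehat u .
\end{equation}

\begin{prop}\label{p:cone}
If $A$ is totally nonnegative, then $T(A) \in \cone$.
\end{prop}
\begin{proof}
Call an $n \times n$ matrix $B$ {\em good} if $T(B[r]) \in \cone$ for every
weakly increasing sequence $r$. Since $T$ is continuous and $\cone$ is closed,
it suffices by Theorem~\ref{t:wl} to show that positive diagonal matrices are
good and that adjacent row operations preserve goodness.

Let $B$ be a positive diagonal matrix. If $r = (1,\dotsc,n)$, then
$T(B[r]) = \det(B)\, \widehat e$. For any other weakly increasing $r$, the
matrix $B[r]$ has a zero column and $T(B[r]) = 0$. Thus $B$ is good.

Now let $B$ be good, and obtain $B'$ by adding $t \geq 0$ times row $q$ to row
$p$, where $|p-q| = 1$. Fix a weakly increasing $r$ and consider the interval
$I = \{ i \mid r_i = p \}$. If $I$ is empty, then $B'[r] = B[r]$ and there is
nothing to prove. Otherwise, the rows of $B'[r]$ indexed by $I$ are equal, so
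by \eqref{eq:permute} right multiplication by $Z_I$ fixes $T(B'[r])$. Expanding
these rows by linearity, we obtain
\begin{equation}\label{eq:expand}
  T(B'[r]) = T(B'[r])\, Z_I = \sum_{J \subseteq I} t^{|J|}\, T(B[r^J])\, Z_I,
\end{equation}
where $r^J$ is $r$ with $p$ changed to $q$ in the positions belonging to $J$.

By \eqref{eq:permute} and the identity $\widehat u Z_I = Z_I$, rearranging the
entries of $r^J$ in the positions $I$ does not change $T(B[r^J])\, Z_I$. Put
these entries in weakly increasing order. The entries before them are at most
$p-1$, the entries after them are at least $p+1$, and $q = p \pm 1$, so the
whole sequence is now weakly increasing. By the goodness of $B$ and
Lemma~\ref{l:average}, each term of \eqref{eq:expand} is therefore a
nonnegative multiple of a product of two elements of $\cone$. Hence
$T(B'[r]) \in \cone$, and $B'$ is good.
\end{proof}

For example, by \eqref{eq:example} the totally nonnegative matrix
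\begin{equation}\label{eq:matrix}
  A = \begin{bmatrix} 1 & 1 & 0 \\ 1 & 1 & 1 \\ 1 & 1 & 1 \end{bmatrix}
\end{equation}
satisfies
\[
  T(A) = (\widehat{123} + \widehat{213})(\widehat{123} + \widehat{132})
  = \widehat{111} + \widehat{133} + \widehat{222} + \widehat{233}.
\]

\section{Main result and open problems}\label{s:main}

We can now prove Theorem~\ref{t:skandera}, which we restate one inequality at a
time.

\begin{thm}\label{t:main}
If $A$ is a totally nonnegative $n \times n$ matrix and $1 \leq k \leq n-1$,
then
\[
  \frac{\imm{\chi_{k-1}}(A)}{\chi_{k-1}(e)}
  \geq \frac{\imm{\chi_k}(A)}{\chi_k(e)}.
\]
\end{thm}
\begin{proof}
By Proposition~\ref{p:cone} we may write
$T(A) = \sum_{f \in \On} c_f \widehat f$ with all $c_f \geq 0$. Applying
$\tau_j$ to both sides and using Observation~\ref{o:traces}, we have
\begin{equation}\label{eq:formula}
  \frac{\imm{\chi_j}(A)}{\chi_j(e)}
  = \sum_{f \in \On} c_f\, \frac{\binom{\fix(f)-1}{j}}{\binom{n-1}{j}},
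  \qquad j = 0,\dotsc,n-1.
\end{equation}
Each quotient on the right weakly decreases as $j$ increases, because for
$0 \leq m \leq n-1$ we have
\[
  \frac{\binom{m}{k}}{\binom{n-1}{k}}
  = \frac{m-k+1}{n-k} \cdot \frac{\binom{m}{k-1}}{\binom{n-1}{k-1}}
  \leq \frac{\binom{m}{k-1}}{\binom{n-1}{k-1}}. \qedhere
\]
\end{proof}

For example, the four maps which we found for the matrix \eqref{eq:matrix} have
$1$, $2$, $1$, $1$ fixed points. Formula \eqref{eq:formula} then gives the
chain $4 \geq \frac12 \geq 0$.

The coefficients $c_f$ also account for the quantities in Skandera's second
proof. There the sums $\theta^\ell$ of monomial virtual characters over
partitions with $\ell$ parts are shown to satisfy
$\chi_j = \sum_{\ell=1}^n \binom{\ell-1}{j} \theta^\ell$
\cite[Prop.\,2.2]{SkanHook}. This system is unitriangular, so comparison with
\eqref{eq:formula} shows that $\imm{\theta^\ell}(A)$ is the sum of the $c_f$
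over all $f \in \On$ having exactly $\ell$ fixed points.

The argument above applies to every element $\sum_w b_w w$ of $\mathbb R[\sn]$
for which $\sum_w b_w \widehat w$ belongs to $\cone$. An affirmative answer to
the following would thus give a new proof of McNulty's
strengthening~\cite[Cor.\,5.1]{McNultyKL}.

\begin{prob}
Decide whether each Kazhdan--Lusztig basis element $C'_w(1)$ acts on $\Lambda$
as an element of $\cone$.
\end{prob}

Finally, every irreducible constituent of $\Lambda$ is a hook, so our proof
says nothing about other shapes.

\begin{prob}
Find an analog of Lemma~\ref{l:average} for a module whose irreducible
constituents are not all hooks, and use it to compare the corresponding
immanants.
\end{prob}

\end{document}
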